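\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}\ }

\title[Sharp inequalities for monotone sequences of operators]{Sharp variational and jump inequalities for monotone sequences of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langowski, Mirek, Wright and Wr\'obel recently proved $r$-variational and jump inequalities on $L^2$ for decreasing sequences of positive semidefinite sub-Markov operators. We find the optimal form of their theorem. The $r$-variation is bounded on $L^p$ for all such sequences if and only if $2\le p\le r$ and $r>2$. Throughout this range the best constant is comparable to $\sqrt{r/(r-2)}$, whereas the earlier bound, for $p=2$, grows like $(r-2)^{-1}$. The best constant in the $L^2$ jump inequality is exactly $2$, and the sub-Markov hypothesis cannot be removed from it. Below $L^2$, even almost everywhere convergence fails.
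\end{abstract}

\maketitle

\section{Introduction}
This note determines how much of the quantitative theory of martingale convergence follows from monotonicity and positivity alone. Let $(X,\mathcal B(X),\mu)$ be a $\sigma$-finite measure space and let $(T_n)_{n\in\Z}$ be bounded self-adjoint operators on $L^2(X)$. We consider three conditions, each required for all $n\in\Z$:
\begin{enumerate}[itemsep=3pt]
\item[(H1)] $0\le T_{n+1}\le T_n\le I$ in the sense of quadratic forms.
\item[(H2)] $T_nh\ge0$ whenever $h\ge0$. Consequently, $|T_nh|\le T_n|h|$ for all $h\in L^2(X)$.
\item[(H3)] $\|T_nh\|_\infty\le\|h\|_\infty$ for all $h\in L^2(X)\cap L^\infty(X)$.
\end{enumerate}
A sequence satisfying all three will be called \emph{admissible}. Conditions (H2) and (H3) together say that $T_n$ is sub-Markov, so these are the sequences studied by Langowski, Mirek, Wright and Wr\'obel \cite{LMWW}. Examples include reverse martingales, symmetric sub-Markov semigroups, and convolutions with probability measures whose Fourier transforms are nonnegative and decrease in $n$.

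A \emph{system} is a finite, possibly empty, list $\pi=((\sigma_j,\tau_j))_{j=1}^{J_\pi}$ of pairs of integers such that $\sigma_1<\tau_1\le\sigma_2<\tau_2\le\ldots\le\sigma_{J_\pi}<\tau_{J_\pi}$. For a complex sequence $u=(u_n)$ put $\Delta_j^\pi u:=u_{\sigma_j}-u_{\tau_j}$. The $r$-variation and the jump-counting function are
\[
V^r(u):=\sup_\pi\big\|(\Delta^\pi_ju)_j\big\|_{\ell^r},
\qquad
N_\lambda(u):=\sup\{J_\pi:|\Delta_j^\pi u|>\lambda\text{ for all }j\}.
\]
We write $Tf:=(T_nf)_{n\in\Z}$. Theorem 5.1 of \cite{LMWW} states that (H1) and (H2) imply
\begin{equation}\label{eq:old-var}
\big\|\sup_n|T_nf|\big\|_2\le2\|f\|_2,
\qquad
\|V^r(Tf)\|_2\le\sqrt{33}\Big(1-2^{-\frac{r-2}{2(r-1)}}\Big)^{-1}\|f\|_2\quad(r>2),
\end{equation}
and that admissible sequences also satisfy
\begin{equation}\label{eq:old-jump}
\sup_{\lambda>0}\|\lambda N_\lambda(Tf)^{1/2}\|_2\le\sqrt5\,\|f\|_2.
\end{equation}
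For martingales, inequalities of this kind hold on $L^p$ for every $1<p<\infty$. This suggests the following question.

\begin{question}\label{q:main}
On which $L^p$ spaces do \eqref{eq:old-var} and \eqref{eq:old-jump} hold for all admissible sequences? What is the true size of the constants? Is {\rm(H3)} needed in \eqref{eq:old-jump}?
\end{question}

For $p,r\in[1,\infty]$, let $\mathbf C(p,r)$ and, when $r<\infty$, $\mathbf J(p,r)$ be the least constants in $[0,\infty]$ such that
\[
\|V^r(Tf)\|_p\le\mathbf C(p,r)\|f\|_p,
\qquad
\sup_{\lambda>0}\|\lambda N_\lambda(Tf)^{1/r}\|_p\le\mathbf J(p,r)\|f\|_p
\]
for every $X$, every admissible sequence and every $f\in L^2(X)\cap L^p(X)$. We read $r/(r-2)$ as $1$ when $r=\infty$. Our main result answers Question \ref{q:main}.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[label={\rm(\roman*)},itemsep=3pt]
\item $\mathbf C(p,r)<\infty$ if and only if $2\le p\le r$ and $r>2$. In this range
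\begin{equation}\label{eq:main}
\frac1{60}\sqrt{\frac r{r-2}}\le\mathbf C(p,r)\le\sqrt{\frac{8r}{r-2}}.
\end{equation}
\item $\mathbf J(p,r)<\infty$ if and only if $2\le p\le r$. In this range $\mathbf J(p,r)\le2$, and $\mathbf J(2,2)=2$.
\item For $p=2$, the upper bound in \eqref{eq:main} requires only {\rm(H1)} and {\rm(H2)}, and the jump inequality requires only {\rm(H1)} and {\rm(H3)}. The former fails under {\rm(H1)} and {\rm(H3)} alone, and the latter fails under {\rm(H1)} and {\rm(H2)} alone.
\end{enumerate}
\end{theorem}

The upper bound in \eqref{eq:main} is smaller than the constant in \eqref{eq:old-var} for every $r>2$. The restriction $p\ge2$ cannot be circumvented by weakening the inequalities. Theorem \ref{thm:divergence} gives an admissible sequence on a probability space and a function $f\in\bigcap_{p<2}L^p$ for which $T_nf$ diverges almost everywhere.

\subsection{Earlier work and an overview of the proofs}
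The variational inequality for martingales is due to L\'epingle \cite{Le}, and its endpoint to Pisier and Xu \cite{PX} and Bourgain \cite{Bou}. See \cite{JSW} for applications in harmonic analysis. For martingales the constant is known to be $O(\sqrt{r/(r-2)})$; see Zorin-Kranich \cite{ZK1,ZK2}. Our extremal examples are not martingales, so they do not decide whether this rate is optimal for martingales. Mirek, Stein and Zorin-Kranich \cite{MSZ} showed that an $L^2$ jump inequality implies a \emph{weak type} $(2,2)$ bound for $V^r$ with the same rate. That route is closed under (H1) and (H2) alone, since the jump inequality is then false. For earlier pointwise convergence theorems for monotone sequences of projections, see Duncan \cite{Dun}.

Our upper bounds start from the duality argument and the telescoping estimate of \cite{LMWW}, which we reprove. The passage from $\sqrt5$ to $2$ is only a change in the treatment of boundary terms in that argument. The remaining ingredients are as follows.
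\begin{itemize}
\item[(i)] Instead of fixing the size of the jumps, we fix their number $J$ and bound the largest sum of $J$ increments. This functional is a form of the $K$-functional between bounded sequences and sequences of bounded variation, whose use goes back to \cite{PX}. The squares of these bounds can be summed, which produces the square root in \eqref{eq:main}.
\item[(ii)] To reach $p=r$, we estimate \L ochowski's truncated variation \cite{LM} and integrate in the truncation level, as in the Marcinkiewicz theorem. For the relation between such integrals and $r$-variation, compare \cite{Pic}.
\item[(iii)] Most of the lower bounds come from multiplication by $\one_{[t,1)}$, written in the Haar basis. The resulting paths are the levels of the L\'evy--Ciesielski expansion of Brownian motion, but each level is placed on its own part of $X$.
\item[(iv)] The inequality $\mathbf J(2,2)\ge2$ uses products of conditional expectations of the type considered by Rota \cite{Ro}, arranged so that they compute an exponential moving average.
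\end{itemize}

\subsection{Notation}
We write $\Z_+:=\{1,2,\ldots\}$, $[N]:=\{1,\ldots,N\}$, $a_+:=\max\{a,0\}$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(X)}$. Functions are complex-valued, and $\langle f,g\rangle:=\int_Xf\overline g\,d\mu$. A finite sequence of operators is extended to $\Z$ by repeating its first and last terms.

On a finite set $X$, the kernel of an operator is defined by $Ag(x)=\sum_yA(x,y)g(y)\mu(\{y\})$, and its \emph{row sums} are the numbers $\sum_y|A(x,y)|\mu(\{y\})$. If the kernel is real and symmetric with row sums at most $c$, then $A$ has norm at most $c$ on $L^\infty(X)$ and, by Schur's test, on $L^2(X)$. For real functions $u,v$, we denote by $u\otimes v$ the operator with kernel $u(x)v(y)$.

\section{Variational and jump inequalities}\label{sec:upper}
For $J\in\Z_+$ and $\lambda>0$, define
\[
S_J(u):=\sup_{\pi:\,J_\pi\le J}\ \sum_{j\in[J_\pi]}|\Delta^\pi_ju|,
\qquad
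\TV^\lambda(u):=\sup_\pi\sum_{j\in[J_\pi]}(|\Delta_j^\pi u|-\lambda)_+.
\]
Each of the two pairs of hypotheses controls one of these quantities.

\begin{theorem}\label{thm:upper}
Assume {\rm(H1)}, and let $f\in L^2(X)$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=3pt]
\item If {\rm(H2)} holds, then for all $J,N\in\Z_+$ and $r\in(2,\infty]$,
\begin{align}
\|S_J(Tf)\|_2&\le\sqrt{8J}\,\|f\|_2,\label{eq:SJ}\\
\|V^r(Tf)\|_2&\le\sqrt{8r/(r-2)}\,\|f\|_2,\label{eq:V-L2}\\
\|V^2((T_nf)_{0\le n\le N})\|_2&\le\sqrt{8(1+\log N)}\,\|f\|_2.\label{eq:V2}
\end{align}
\item If {\rm(H3)} holds, then for all $\lambda>0$, $p\in[2,\infty)$ and $r\in(2,\infty)$,
\begin{align}
\lambda\int_X\TV^\lambda(Tf)\,d\mu&\le\|f\|_2^2,\label{eq:TV}\\
\|\lambda N_\lambda(Tf)^{1/p}\|_p&\le2\|f\|_p,\label{eq:jump}\\
\|V^r(Tf)\|_r&\le\Big(\frac{2(r-1)}{r-2}\Big)^{1-1/r}\|f\|_r.\label{eq:V-Lr}
\end{align}
\item If both hold, then $\|V^r(Tf)\|_p\le\sqrt{8r/(r-2)}\,\|f\|_p$ whenever $2\le p\le r\le\infty$ and $r>2$.
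\end{enumerate}
\end{theorem}

Inequality \eqref{eq:SJ} is an endpoint estimate at $r=2$ that does not need (H3). The constants do not depend on $X$. In particular, for the convolution operators on $\R^d$ and on locally compact abelian groups in \cite[Section 5]{LMWW}, part (c) gives dimension-free bounds on $L^p$ for $2\le p\le r$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By monotone convergence and a shift of the index, we may restrict $n$ to $\{0,\ldots,N\}$. There are then finitely many systems, so maximizing systems can be chosen measurably in $x$. Put $D_k:=T_{k-1}-T_k\ge0$ for $k\in[N]$.

\step1 We recall two estimates from \cite{LMWW}. Let $h_1,\ldots,h_N\in L^2(X)$ and $h_0:=h_{N+1}:=0$. Since $\sum_kD_k\le I$, the Cauchy--Schwarz inequality for the forms $\langle D_k\cdot,\cdot\rangle$ gives
\[
\Big|\Big\langle\sum_{k\in[N]}D_kh_k,g\Big\rangle\Big|^2\le\|g\|_2^2\sum_{k\in[N]}\langle D_kh_k,h_k\rangle,\qquad g\in L^2(X).
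\]
The last sum equals $\sum_{k=0}^N(\langle T_kh_{k+1},h_{k+1}\rangle-\langle T_kh_k,h_k\rangle)$. Hence, by self-adjointness,
\begin{equation}\label{eq:energy}
\Big\|\sum_{k\in[N]}D_kh_k\Big\|_2^2\le\sum_{k=0}^N\operatorname{Re}\langle h_{k+1}-h_k,\,T_k(h_{k+1}+h_k)\rangle.
\end{equation}

Now assume (H2), and let $B<\infty$ be the norm of $f\mapsto\max_n|T_nf|$ on $L^2(X)$. Take $f,G\ge0$ in $L^2(X)$, and let $n(x)$ maximize $T_nf(x)$. Apply \eqref{eq:energy} to the longer sequence $T_0,\ldots,T_N,0$, with $h_k(x):=G(x)\one_{\{n(x)<k\}}$ for $k\in[N+1]$. The term with $k=N+1$ on the right vanishes, and $\sum_{k=0}^N|h_{k+1}-h_k|=G$. Therefore
\[
\Big(\int_XG\max_nT_nf\,d\mu\Big)^2=\Big|\Big\langle f,\sum_{k\in[N+1]}D_kh_k\Big\rangle\Big|^2
\le2\|f\|_2^2\int_XG\max_kT_kG\,d\mu\le2B\|f\|_2^2\|G\|_2^2.
\]
Thus $B^2\le2B$, that is, $B\le2$.

\step2 Let $\pi=\pi(x)$ be a measurable choice of systems, and let $0\le G\in L^2(X)$. Choose measurable unimodular functions $\theta_j$ with $\overline{\theta_j}\,\Delta_j^\pi Tf=|\Delta_j^\pi Tf|$, and define
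\[
h_k(x):=G(x)\sum_{j\in[J_{\pi(x)}]}\theta_j(x)\one_{(\sigma_j(x),\tau_j(x)]}(k).
\]
The intervals $(\sigma_j,\tau_j]$ are disjoint, so $|h_k|\le G$. Moreover, $\sum_{k=0}^N|h_{k+1}-h_k|\le2J_\pi G$. By telescoping,
\[
\int_XG\sum_j|\Delta_j^\pi Tf|\,d\mu=\sum_{k\in[N]}\langle D_kf,h_k\rangle=\Big\langle f,\sum_{k\in[N]}D_kh_k\Big\rangle.
\]
Consequently, \eqref{eq:energy} yields
\begin{equation}\label{eq:pairing}
\Big(\int_XG\sum_j|\Delta_j^\pi Tf|\,d\mu\Big)^2\le4\|f\|_2^2\int_XJ_\pi\,G\,G^\sharp\,d\mu,
\qquad
G^\sharp:=\max_{0\le k\le N}\Big|T_k\Big(\frac{h_k+h_{k+1}}2\Big)\Big|.
\end{equation}

\step3 We prove (a). By (H2) and Step 1, $\|G^\sharp\|_2\le\|\max_kT_kG\|_2\le2\|G\|_2$. If $\pi(x)$ attains $S_J(Tf)(x)$, then \eqref{eq:pairing} gives
\[
\Big(\int_XG\,S_J(Tf)\,d\mu\Big)^2\le8J\|f\|_2^2\|G\|_2^2,
\]
which proves \eqref{eq:SJ}. Since $V^\infty=S_1$, this also proves \eqref{eq:V-L2} for $r=\infty$.

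Let $2\le r<\infty$, $\kappa:=2/r$ and $w_J:=J^\kappa-(J-1)^\kappa$. Given a system and a sequence $u$, arrange the numbers $|\Delta_j^\pi u|$ as $a_1\ge a_2\ge\ldots\ge a_N\ge a_{N+1}=0$, padding with zeros. Every subfamily of a system is a system, so $a_J\le S_J(u)/J$. Write the sequence $(a_j^2)_j$ as $\sum_J(a_J^2-a_{J+1}^2)\one_{[J]}$. The triangle inequality in $\ell^{r/2}$ and summation by parts give
\[
\Big(\sum_ja_j^r\Big)^{2/r}\le\sum_{J\in[N]}(a_J^2-a_{J+1}^2)J^\kappa=\sum_{J\in[N]}w_Ja_J^2\le\sum_{J\in[N]}\frac{w_J}{J^2}S_J(u)^2.
\]
The right-hand side does not depend on the system. Hence, by \eqref{eq:SJ},
\[
\|V^r(Tf)\|_2^2\le8\|f\|_2^2\sum_{J\in[N]}\frac{w_J}J.
\]
For $r=2$ the sum is at most $1+\log N$. For $r>2$ it is at most
\[
1+\int_1^\infty\kappa t^{\kappa-2}\,dt=\frac1{1-\kappa}=\frac r{r-2}.
\]
This proves \eqref{eq:V-L2} and \eqref{eq:V2}.

\step4 Assume (H3). Let $\pi(x)$ attain $\TV^\lambda(Tf)(x)$, and discard its increments of modulus at most $\lambda$. The set $\{J_\pi\ge1\}$ is contained in $\{\max_n|T_nf|>\lambda/2\}$, so it has finite measure. Let $G$ be its indicator, and put $L:=\int_XJ_\pi\,d\mu<\infty$. By (H3) we have $G^\sharp\le1$, and \eqref{eq:pairing} gives
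\[
\int_X\TV^\lambda(Tf)\,d\mu=\int_X\sum_j|\Delta_j^\pi Tf|\,d\mu-\lambda L\le2\|f\|_2\sqrt L-\lambda L\le\frac{\|f\|_2^2}\lambda.
\]
This is \eqref{eq:TV}. Since $\frac\lambda2N_\lambda\le\TV^{\lambda/2}$, we also obtain \eqref{eq:jump} for $p=2$.

\step5 For $s\ge0$, write $f=f^s+f_s$ with $|f_s|\le s$ and $|f^s|=(|f|-s)_+$. By (H3), all increments of $Tf_s$ have modulus at most $2s$. Hence, for $2s<\lambda$,
\begin{equation}\label{eq:split}
N_\lambda(Tf)\le N_{\lambda-2s}(Tf^s),\qquad\TV^\lambda(Tf)\le\TV^{\lambda-2s}(Tf^s).
\end{equation}
Take $s=\frac\lambda2(1-\frac2p)$. By Step 4 and the convexity of $t\mapsto t^{p/2}$,
\[
\int_XN_\lambda(Tf)\,d\mu\le\frac{p^2}{\lambda^2}\|f^s\|_2^2
=\int_X\Big(1+\frac p2\Big(\frac{2|f|}\lambda-1\Big)\Big)_+^2d\mu
\le\int_X\Big(\frac{2|f|}\lambda\Big)^pd\mu,
\]
which is \eqref{eq:jump}.

Next, the identity $a^r=r(r-1)\int_0^\infty(a-\lambda)_+\lambda^{r-2}\,d\lambda$ implies
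\[
V^r(u)^r\le r(r-1)\int_0^\infty\TV^\lambda(u)\lambda^{r-2}\,d\lambda.
\]
Fix $\theta\in(0,1)$, and use \eqref{eq:split} with $s=\theta\lambda/2$ together with \eqref{eq:TV}. Since $\int_0^1(1-t)^2t^{r-3}dt=\frac2{r(r-1)(r-2)}$, we get
\[
\|V^r(Tf)\|_r^r\le\frac{r(r-1)}{1-\theta}\int_X\int_0^\infty\Big(|f|-\frac{\theta\lambda}2\Big)_+^2\lambda^{r-3}\,d\lambda\,d\mu
=\frac{2(2/\theta)^{r-2}}{(1-\theta)(r-2)}\|f\|_r^r.
\]
The choice $\theta=\frac{r-2}{r-1}$ gives \eqref{eq:V-Lr}.

\step6 It remains to prove (c). For $2<r<\infty$, put $y:=\frac{2(r-1)}{r-2}$. Then $y^{1-2/r}\le2e^{1/r}\le4$, so the square of the constant in \eqref{eq:V-Lr} is at most $4y\le8r/(r-2)$. For $p=r=\infty$, condition (H3) gives the constant $2$. Thus (c) holds for $p=2$ and for $p=r$.

For a fixed measurable choice $\pi(x)$, the map $f\mapsto(\Delta_j^\pi Tf)_{j\in[N]}$, padded with zeros, is linear with values in $\ell^r([N])$. The vector-valued Riesz--Thorin theorem gives the bound in (c) for this map when $2<p<r$, uniformly in the choice of $\pi(x)$. Choosing $\pi(x)$ to attain $V^r(Tf)(x)$ completes the proof.
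\end{proof}

\section{Examples built from the Haar basis}\label{sec:haar}
One construction provides four of the lower bounds that we need.

\begin{theorem}\label{thm:haar}
Let $K\in\Z_+$ and $N=2^K$. For each of the properties below there are a measure on a finite set $X$, operators $T_0,\ldots,T_N$ satisfying {\rm(H1)}, and a point of mass one, with indicator $f$, for which that property holds.
\begin{enumerate}[label={\rm(\alph*)},itemsep=3pt]
\item The sequence is admissible, and there are disjoint sets $X_0,\ldots,X_{K-1}$ of measure one such that $V^r(Tf)\ge\frac1{26}2^{(j+1)/r-j/2}$ on $X_j$ for all $r\ge1$.
\item The sequence is admissible, and $N_{1/27}(Tf)\ge N$ on a set of measure $2/N$.
\item Condition {\rm(H2)} holds, and $\int_XN_{1/27}(Tf)\,d\mu\ge2K$.
\item Condition {\rm(H3)} holds, and $\|V^\infty(Tf)\|_2^2\ge K/144$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) show that \eqref{eq:V2} has the right order in $N$. Together with \eqref{eq:V2}, part (c) shows that under (H1) and (H2) the best $L^2$ jump constant for $N+1$ operators is comparable to $\sqrt{1+\log N}$.

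\begin{proof}[Proof of Theorem \ref{thm:haar}]
Throughout the proof $t=n/N$ with $0\le n\le N$. We shall use that $\sum_{k\in\Z}2^{-|k|/2}=3+2\sqrt2<6$.

\step1 For $j\ge0$, let $\mathcal D_j$ be the set of dyadic intervals $\alpha\subseteq[0,1)$ of length $2^{-j}$, and let $\psi_\alpha$ be the $L^2$-normalized Haar function of $\alpha$. Put also $\mathcal D_{-1}:=\{*\}$ and $\psi_*:=\one_{[0,1)}$. Fix $\mathbb L\subseteq\{0,\ldots,K-1\}$, let $\mathbb L_*:=\mathbb L\cup\{-1\}$ and $\mathcal D:=\bigcup_{j\in\mathbb L_*}\mathcal D_j$, and define
\[
a_t(\alpha,\beta):=\int_t^1\psi_\alpha(s)\psi_\beta(s)\,ds,\qquad\alpha,\beta\in\mathcal D.
\]
The matrices $a_t$ are positive semidefinite, bounded by the identity, and decreasing in $t$. Call an interval \emph{active} if $t$ lies in its interior, and declare $*$ to be always active. Each $\mathcal D_j$ has at most one active element.

Let $\alpha\in\mathcal D_i$ and $\beta\in\mathcal D_j$ be distinct. If $i=j$, then $a_t(\alpha,\beta)=0$. If $i<j$, then $\psi_\alpha$ is constant on $\beta$. Moreover, $\int_t^1\psi_\beta$ vanishes unless $\beta$ is active, and its modulus is at most $2^{-j/2-1}$, with equality at the midpoint of $\beta$. It follows that
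\begin{equation}\label{eq:offdiag}
a_t(\alpha,\beta)=0\ \text{ unless both $\alpha$ and $\beta$ are active},\qquad|a_t(\alpha,\beta)|\le2^{-|i-j|/2}.
\end{equation}

\step2 To prove (d), take $\mathbb L=\{0,\ldots,K-1\}$, let $X=\mathcal D$ with counting measure, and put $T_n:=\frac16a_t$ and $f:=\one_{\{*\}}$. Then (H1) holds, and by \eqref{eq:offdiag} the row sums are at most one. For $\alpha\in\mathcal D_j$ with $j\ge0$, the value $T_nf(\alpha)=\frac16\int_t^1\psi_\alpha$ is zero at $t=0$ and has modulus $2^{-j/2}/12$ at the midpoint of $\alpha$. Since $|\mathcal D_j|=2^j$, we obtain $\|V^\infty(Tf)\|_2^2\ge K/144$.

\step3 We now modify this example so that it preserves positivity. Fix masses $m_j>0$ for $j\in\mathbb L$, and let $X_j:=\{-1,1\}^{\mathcal D_j}$ carry the uniform measure of total mass $m_j$. Let $X_{-1}:=\{*\}$ have mass $m_{-1}:=1$, and let $X$ be the disjoint union of the $X_j$, $j\in\mathbb L_*$. The functions
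\[
e_*:=\one_{\{*\}},\qquad e_\alpha(x):=m_j^{-1/2}x_\alpha\one_{X_j}(x)\quad(\alpha\in\mathcal D_j,\ j\in\mathbb L)
\]
are orthonormal. Define
\[
A_t:=\sum_{\alpha,\beta\in\mathcal D}a_t(\alpha,\beta)\,e_\alpha\otimes e_\beta,
\qquad
R_t:=\sum_{\alpha\ne\beta}a_t(\alpha,\beta)\,e_\alpha\otimes e_\beta,
\qquad
B:=\sum_{i,j\in\mathbb L_*}2^{-|i-j|/2}\phi_i\otimes\phi_j,
\]
where $\phi_j:=m_j^{-1/2}\one_{X_j}$. The operators $A_t$ are positive semidefinite and decrease in $t$. The numbers $2^{-|k|/2}$ are the Fourier coefficients of a Poisson kernel and the $\phi_j$ are orthonormal, so $0\le B\le6I$. By \eqref{eq:offdiag}, the kernels satisfy
\begin{equation}\label{eq:dominate}
|R_t(x,y)|\le B(x,y),\qquad x,y\in X.
\end{equation}

Next we replace the diagonal part $A_t-R_t$ by averages of conditional expectations. For $j\in\mathbb L$ and $s\in2^{-j}\Z\cap[0,1]$, let $E_{j,s}$ be the conditional expectation on $X_j$ with respect to the coordinates $x_\alpha$ with $\alpha\subseteq[s,1)$, extended by zero outside $X_j$. For $\alpha=[s,s')\in\mathcal D_j$, the operator $\Pi_\alpha:=E_{j,s}-E_{j,s'}$ is an orthogonal projection whose range contains $e_\alpha$. Hence $\Pi_\alpha\ge e_\alpha\otimes e_\alpha$. Put
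\[
M_t:=(1-t)\,e_*\otimes e_*+\sum_{j\in\mathbb L}\Big(E_{j,1}+\sum_{\alpha\in\mathcal D_j}a_t(\alpha,\alpha)\Pi_\alpha\Big).
\]
We have $a_t(\alpha,\alpha)=|\alpha\cap[t,1)|/|\alpha|$. So if $[s,s')\in\mathcal D_j$ and $s\le t\le s'$, the restriction of $M_t$ to $X_j$ is a convex combination of $E_{j,s}$ and $E_{j,s'}$. In particular, $M_t$ has a nonnegative kernel with row sums at most one. Moreover,
\[
M_t+R_t=A_t+\sum_{j\in\mathbb L}E_{j,1}+\sum_{\alpha\ne*}a_t(\alpha,\alpha)(\Pi_\alpha-e_\alpha\otimes e_\alpha)
\]
is positive semidefinite and decreases in $t$. Finally, set
\[
T_n:=\tfrac1{13}(M_t+R_t+B).
\]
By \eqref{eq:dominate}, the kernel of $T_n$ lies between $0$ and the kernel of $\frac1{13}(M_t+2B)$, an operator of norm at most one. Thus (H1) and (H2) hold. The same comparison shows that (H3) holds provided that
\begin{equation}\label{eq:rows}
\sum_{j\in\mathbb L_*}2^{-|i-j|/2}(m_j/m_i)^{1/2}\le6\qquad\text{for all }i\in\mathbb L_*.
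\end{equation}

\step4 Let $f:=\one_{\{*\}}$. For $j\in\mathbb L$ and $x\in X_j$,
\[
T_nf(x)=\frac1{13\sqrt{m_j}}\Big(2^{-(j+1)/2}+\sum_{\alpha\in\mathcal D_j}x_\alpha\int_t^1\psi_\alpha\Big).
\]
As $t$ runs through the multiples of $2^{-j-1}$, this sequence makes $2^{j+1}$ consecutive increments, each of modulus $\frac1{26}(2^jm_j)^{-1/2}$.

For (a), take $\mathbb L=\{0,\ldots,K-1\}$ and $m_j=1$; then \eqref{eq:rows} holds. For (b), take $\mathbb L=\{K-1\}$ and $m_{K-1}=2^{-(K-1)}$; both sums in \eqref{eq:rows} are then at most $2$. For (c), take $\mathbb L=\{0,\ldots,K-1\}$ and $m_j=2^{-j}$. Then $N_{1/27}(Tf)\ge2^{j+1}$ on $X_j$, so each $X_j$ contributes at least $2$ to the integral.
\end{proof}

\section{Divergence below $L^2$}\label{sec:div}
By (H3) and self-adjointness, the operators of an admissible sequence extend to contractions of $L^1(X)$. On a probability space, \eqref{eq:old-var} implies that $T_nf$ converges almost everywhere for $f\in L^2(X)$. No weaker integrability condition suffices.

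\begin{theorem}\label{thm:divergence}
If $1\le p<2$, then $\mathbf C(p,r)=\infty$ and $\mathbf J(p,r)=\infty$ for all $r$. Moreover, let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, with $\Phi(0)=0$ and $\Phi(t)=o(t^2)$ as $t\to\infty$. Then there are a probability space $X$, an admissible sequence, and $0\le f\in L^1(X)$ such that
\[
\int_X\Phi(f)\,d\mu<\infty\qquad\text{and}\qquad\limsup_{n\to\infty}T_nf=\infty\quad\text{almost everywhere}.
\]
\end{theorem}

With $\Phi(t)=t^2/\log(2+t)$, the function $f$ belongs to $L^p(X)$ for every $p<2$. In particular, the maximal operator need not be of weak type $(p,p)$ for any $p<2$.

\begin{proof}[Proof of Theorem \ref{thm:divergence}]
We first construct a finite example and then take a product.

\step1 Let $N\ge2$ and $X=\{0\}\cup[N]$, where $0$ has mass $1$ and every other point has mass $N$. For $k,n\in[N]$, put
\[
v_k^\pm:=N^{-1/2}(\one_{\{0\}}\pm\one_{\{k\}}),\qquad P_k^\pm:=v_k^\pm\otimes v_k^\pm,\qquad
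T_n:=\frac14\Big(P_n^++\sum_{k>n}(P_k^++P_k^-)\Big).
\]
Then $T_n\ge0$ and $T_n-T_{n+1}=\frac14(P_n^++P_{n+1}^-)\ge0$. The kernel of $P_k^++P_k^-$ equals $2/N$ at $(0,0)$ and at $(k,k)$, and vanishes elsewhere. The kernel of $P_n^+$ equals $1/N$ on $\{0,n\}^2$, and vanishes elsewhere. So $T_n$ has a nonnegative kernel with row sums at most $\frac14(1+\frac1N+2)\le1$, and the sequence is admissible. Also,
\begin{equation}\label{eq:star}
T_n\one_{\{0\}}(k)=\frac1{4N}\one_{\{k=n\}},\qquad k,n\in[N].
\end{equation}
Thus $T\one_{\{0\}}$ has an increment of size $1/(4N)$ at every point of a set of measure $N^2$. Both $\mathbf C(p,r)$ and $\mathbf J(p,r)$ are therefore at least $\frac14N^{2/p-1}$, which is unbounded for $p<2$.

\step2 For $i\in\Z_+$, choose $t_i\ge64^i$ with $\Phi(t_i)\le32^{-i}t_i^2$, and let $N_i:=\lfloor4^{-i}t_i\rfloor$. Let $X$ be the product of the spaces from Step 1 with $N=N_i$, each normalized to have total mass one. Let $T_n^{(i)}$ be the operators from Step 1 acting on the $i$-th coordinate. The sequence $T_n:=\sum_i2^{-i}T_n^{(i)}$ is admissible.

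The events $\{x_i=0\}$ have probability $(1+N_i^2)^{-1}\le4\cdot16^it_i^{-2}$, so almost surely only finitely many of them occur. The function $f(x):=\sup_it_i\one_{\{x_i=0\}}$ satisfies
\[
\int_X(f+\Phi(f))\,d\mu\le\sum_i4\cdot16^i\,\frac{t_i+\Phi(t_i)}{t_i^2}<\infty.
\]
If $x_i\ne0$ and $n=x_i$, then positivity and \eqref{eq:star} give $T_nf(x)\ge2^{-i}t_i/(4N_i)\ge2^i/4$. Hence $\sup_nT_nf=\infty$ almost everywhere. Each $T_nf$ is integrable, and $T_n=T_1$ for $n\le1$, so the theorem follows.
\end{proof}

\section{The best constant in the jump inequality}\label{sec:two}

\begin{theorem}\label{thm:two}
We have $\mathbf J(2,2)\ge2$.
\end{theorem}

It follows that the constant $1$ in \eqref{eq:TV} is also optimal. The proof produces paths that alternate between $1$ and $-1$, at a cost of about one unit of squared $L^2$ norm for each jump.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $Y$ be a finite probability space. A \emph{chain} on $Y$ consists of an admissible sequence $P_0,\ldots,P_L$, real functions $u_0,\ldots,u_L$ with $|u_n|\le2$, and numbers $q_1,\ldots,q_L>0$ such that
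\begin{equation}\label{eq:chain}
|\langle g,u_{n-1}-u_n\rangle|^2\le q_n\langle(P_{n-1}-P_n)g,g\rangle,\qquad g\in L^2(Y),\ n\in[L].
\end{equation}
Its \emph{cost} is $Q:=\sum_nq_n$.

\step1 We claim that every chain satisfies
\begin{equation}\label{eq:realize}
\lambda^2\int_YN_\lambda(u)\,d\mu\le\mathbf J(2,2)^2(\sqrt Q+8)^2,\qquad\lambda>0.
\end{equation}
Add to $Y$ a point $*$ of mass one, let $e:=\one_{\{*\}}$, and extend $P_n$ by zero. Put $\delta:=4Q^{-1/2}$ and $w_n:=Q^{-1/2}(u_n+2)\one_Y$, so that $0\le w_n\le\delta$. The operator $C_n:=w_n\otimes e+e\otimes w_n$ has a nonnegative kernel with row sums at most $\delta$. In particular, $C_n+\delta I\ge0$. Define
\[
T_n:=\frac1{1+2\delta}\Big(P_n+\frac1Q\Big(\sum_{k>n}q_k\Big)e\otimes e+C_n+\delta I\Big).
\]
These operators are positive semidefinite and have nonnegative kernels with row sums at most one. They decrease, because
\[
(1+2\delta)\langle(T_{n-1}-T_n)g,g\rangle\ge\langle(P_{n-1}-P_n)g,g\rangle+\frac{q_n}Q|g(*)|^2-\frac2{\sqrt Q}|g(*)|\,|\langle g,u_{n-1}-u_n\rangle_{L^2(Y)}|,
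\]
and the right-hand side is nonnegative by \eqref{eq:chain} and the arithmetic--geometric mean inequality. Thus $(T_n)$ is admissible. Since $\|e\|_2=1$ and $T_ne=(u_n+2)/(\sqrt Q+8)$ on $Y$, we obtain \eqref{eq:realize}.

\step2 Let $\varepsilon>0$, and denote by $E$ the orthogonal projection onto the constants. We construct a chain on a finite probability space $\Omega$ with cost at most $1+\varepsilon$ such that
\begin{equation}\label{eq:block}
P_0=I,\qquad P_L=E,\qquad u_0=u_L=0,\qquad\max_nu_n=1\ \text{ off a set of measure at most }\varepsilon.
\end{equation}
Fix an integer $\ell\ge2$, and put $m:=\ell^3$ and $\gamma:=\ell/(\ell+1)$. Let $\Omega:=\{0\}\cup[m]$, where $0$ has mass $\ell$ and every other point has mass $1$. We normalize the measure only at the end.

For $k\in[m]$, let $\Pi_k$ be the conditional expectation that replaces both $g(0)$ and $g(k)$ by $\gamma g(0)+(1-\gamma)g(k)$ and leaves the other values unchanged. Put $U_0:=I$, $U_k:=\Pi_k\cdots\Pi_1$ and $\rho_k(g):=U_kg(0)$. Since $U_{k-1}g(k)=g(k)$, we have
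\begin{gather}
\rho_k(g)=\gamma\rho_{k-1}(g)+(1-\gamma)g(k)=\gamma^kg(0)+(1-\gamma)\sum_{j\in[k]}\gamma^{k-j}g(j),\label{eq:ema}\\
\|U_{k-1}g\|_2^2-\|U_kg\|_2^2=\|(I-\Pi_k)U_{k-1}g\|_2^2=\gamma|g(k)-\rho_{k-1}(g)|^2.\label{eq:drop}
\end{gather}
Define
\[
P_k:=(1-\ell^{-1})U_k^*U_k+\ell^{-1}I\quad(0\le k\le m),\qquad P_{m+1}:=E.
\]
These operators preserve positivity and constants. Since $EU_m=E$, we have $U_m^*U_m\ge E$, and therefore $P_m-E\ge\ell^{-1}(I-E)$. Together with \eqref{eq:drop}, this shows that $P_0,\ldots,P_{m+1}$ is admissible.

Let $u_{m+1}:=0$, and for $0\le k\le m$ put
\[
u_k(0):=-\frac{1-\gamma^k}\gamma,\qquad u_k(j):=\gamma^{k-j}\one_{\{j\le k\}}\quad(j\in[m]).
\]
Then $u_0=0$, $|u_k|\le2$, and $\max_ku_k(j)=u_j(j)=1$ for $j\in[m]$. By \eqref{eq:ema},
\[
\langle g,u_k\rangle=(\ell+1)(\rho_k(g)-g(0)),\qquad\text{so}\qquad\langle g,u_k-u_{k-1}\rangle=g(k)-\rho_{k-1}(g).
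\]
In view of \eqref{eq:drop}, condition \eqref{eq:chain} holds for $k\in[m]$ with $q_k=\gamma^{-1}(1-\ell^{-1})^{-1}=\frac{\ell+1}{\ell-1}$. The function $u_m$ has mean zero, and $\|u_m\|_2^2\le4\ell+(1-\gamma)^{-1}\le6\ell$. Hence
\[
|\langle g,u_m\rangle|^2\le6\ell\,\|(I-E)g\|_2^2\le6\ell^2\langle(P_m-E)g,g\rangle,
\]
and \eqref{eq:chain} holds at the last step with $q_{m+1}=6\ell^2$.

Dividing the measure by its total mass $\ell^3+\ell$ divides each $q_k$ by the same number. The cost becomes
\[
\frac1{\ell^3+\ell}\Big(\frac{\ell+1}{\ell-1}\,\ell^3+6\ell^2\Big),
\]
which tends to $1$ as $\ell\to\infty$. The exceptional set $\{0\}$ has measure $(\ell^2+1)^{-1}$. So a large $\ell$ gives the required chain, with $L=m+1$.

\step3 Let $J\in\Z_+$ and $Y:=\Omega^J$. We run the chain from Step 2 in each coordinate in turn, with alternating signs. At stage $i\in[J]$ we use the operators and functions
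\[
E^{\otimes(i-1)}\otimes P_n\otimes I^{\otimes(J-i)},\qquad y\mapsto(-1)^iu_n(y_i),\qquad0\le n\le L,
\]
where $\otimes$ now denotes the tensor product of operators. By \eqref{eq:block}, the last term of each stage is the first term of the next, so the stages join into one admissible sequence.

To check \eqref{eq:chain}, let $\bar g$ be the average of $g\in L^2(Y)$ over all coordinates except the $i$-th. The pairing of $g$ with $y\mapsto v(y_i)$ equals $\langle\bar g,v\rangle_{L^2(\Omega)}$. For $D=P_{n-1}-P_n\ge0$, the inequality $I\ge E$ gives
\[
\big\langle(E^{\otimes(i-1)}\otimes D\otimes I^{\otimes(J-i)})g,g\big\rangle\ge\langle D\bar g,\bar g\rangle_{L^2(\Omega)}.
\]
So \eqref{eq:chain} holds with the same numbers $q_n$, and we obtain a chain of cost at most $J(1+\varepsilon)$.

Off a set of measure at most $J\varepsilon$, its path takes the value $(-1)^i$ during stage $i$ for every $i\in[J]$. Such a path has $J-1$ jumps of size $2$. Apply \eqref{eq:realize}, and let $\lambda\uparrow2$ and $\varepsilon\to0$. This gives
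\[
4(J-1)\le\mathbf J(2,2)^2(\sqrt J+8)^2.
\]
Letting $J\to\infty$ completes the proof.
\end{proof}

\section{Proof of the main theorem and further remarks}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in \eqref{eq:main} is Theorem \ref{thm:upper}(c). Since $N_\lambda$ is integer-valued, $N_\lambda^{1/r}\le N_\lambda^{1/p}$ for $p\le r$. So \eqref{eq:jump} gives $\mathbf J(p,r)\le2$ for $2\le p\le r$, and Theorem \ref{thm:two} gives $\mathbf J(2,2)=2$.

For $p<2$, both constants are infinite by Theorem \ref{thm:divergence}. For $p>r$, Theorem \ref{thm:haar}(b) and the inequality $\lambda N_\lambda^{1/r}\le V^r$ give
\[
\mathbf C(p,r)\ge\mathbf J(p,r)\ge\tfrac1{27}N^{1/r-1/p}
\]
for arbitrarily large $N$. For $p=r=2$, Theorem \ref{thm:haar}(a) gives $\mathbf C(2,2)\ge\sqrt K/26$ for all $K$. This determines both ranges.

We turn to the lower bound in \eqref{eq:main}. The sequence $T_0=I$, $T_1=0$ shows that $\mathbf C(p,r)\ge1$, which suffices for $r\ge3$. For $2<r<3$, put $s:=r-2$ and apply Theorem \ref{thm:haar}(a) with $K=\lceil1/s\rceil$. If $j\le K-1$, then $j(\frac12-\frac1r)=\frac{js}{2r}\le\frac1r$. Hence $V^r(Tf)\ge\frac1{26}$ on a set of measure $K$. Since $p\le r$ and $s^{s/(2r)}\ge s^{s/4}\ge e^{-1/(4e)}>0.9$, we obtain
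\[
\mathbf C(p,r)\ge\frac{K^{1/p}}{26}\ge\frac{s^{-1/r}}{26}=\frac{s^{s/(2r)}}{26\sqrt s}\ge\frac1{60}\sqrt{\frac r{r-2}}.
\]

Finally, the positive assertions of (iii) are \eqref{eq:V-L2} and \eqref{eq:jump}. The negative ones follow from parts (d) and (c) of Theorem \ref{thm:haar}, since $V^r\ge V^\infty$. A direct sum over $K$ gives, in each case, a single sequence for which the inequality fails.
\end{proof}

We close with two remarks on narrower classes of operators.

\begin{enumerate}[label={\arabic*.},itemsep=5pt]
\item (\textit{Markov operators}). Requiring $T_n1=1$ does not change parts (i) and (ii) of Theorem \ref{thm:main}. All their lower bounds were obtained on finite sets $X$. Given such an example and $\varepsilon\in(0,1)$, add a cemetery point $\partial$ of mass $\mu(X)/\varepsilon$, and define self-adjoint operators $T_n'$ by
\[
\langle(I-T_n')g,g\rangle=(1-\varepsilon)\big\langle(I-T_n)(g-g(\partial)),\,g-g(\partial)\big\rangle_{L^2(X)}.
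\]
These operators decrease and fix the constants. Their kernels are nonnegative off the diagonal, by (H2) and $T_n1\le1$. They are positive semidefinite, and hence also nonnegative on the diagonal, because $(1-\varepsilon)|a-b|^2\le|a|^2+\varepsilon^{-1}|b|^2$. For $f$ supported in $X$, we have $T_n'f=\varepsilon f+(1-\varepsilon)T_nf$ on $X$. So the increments are only multiplied by $1-\varepsilon$.

\item (\textit{Convolution operators}). The examples above are not translation invariant, and we do not determine the exact range of $p$ for admissible sequences of convolution operators. That range is still not all of $(1,\infty)$. Let $\sigma_t$ be the normalized measure on the sphere of radius $t$ in $\R^3$, and let $\Gamma$ be the Gaussian measure with $\widehat\Gamma(\xi)=e^{-|\xi|^2}$. Since $\widehat{\sigma_t}(\xi)=\sin(2\pi t|\xi|)/(2\pi t|\xi|)$, we have $|\partial_t\widehat{\sigma_t}|\le C(1-\widehat\Gamma)$ for $1\le t\le2$. Hence, for small $\varepsilon>0$, the probability measures
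\[
\nu_t:=\varepsilon\sigma_t+\tfrac12\delta_0+(\tfrac12-\varepsilon)\big((2-t)\delta_0+(t-1)\Gamma\big),\qquad1\le t\le2,
\]
have nonnegative Fourier transforms that decrease in $t$. The spherical maximal operator over $1\le t\le2$ is unbounded on $L^p(\R^3)$ for $p\le3/2$; see \cite{St}. Since $\nu_t\ge\varepsilon\sigma_t$, there is no maximal inequality for these $p$ that is uniform over finite sets of times. The case $3/2<p<2$ for convolution operators is left open.
\end{enumerate}

\end{document}
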